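\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\bM{\mathbb{M}}
\def\fR{\mathfrak{R}}
\def\fX{\mathfrak{X}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cH{\mathcal{H}}
\def\LH{\mathrm{L}(\mathcal{H})}
\def\eps{\varepsilon}

\begin{document}
\baselineskip=15pt

\title{Finite and infinite pinchings in factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We prove the pinching theorem conjectured by Bourin and Lee for factors of type $\mathrm{II}_\infty$ and $\mathrm{III}$, in a form which is new even for Hilbert space operators: finitely many blocks suffice. The Blaschke-type condition of M\"uller and Tomilov is replaced by a weaker one, which is optimal up to a constant. The theorem extends to tuples, and has consequences for conditional expectations onto a masa and for means in a unitary orbit.

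\section{Pinching theorems}

Throughout, $\fR$ is a $\sigma$-finite infinite factor on a complex Hilbert space. Thus $\fR$ is $\LH$, with $\cH$ separable and infinite dimensional, or a factor of type $\mathrm{II}_\infty$ or $\mathrm{III}$. We write $\cK$ for the norm closed ideal generated by the finite projections, $\|\cdot\|_e$ for the norm of $\fR/\cK$, and $\tau$ for a faithful normal semifinite trace (the usual one on $\LH$). In type $\mathrm{III}$ we have $\cK=\{0\}$, and we put $\tau(T)=\infty$ for all nonzero $T\ge0$. In every case, the infinite projections are those of infinite trace, and they are the range projections of the isometries of $\fR$ \cite[Chapter 6]{KR}. Series of operators converge strongly, and $\cD$ is the open unit disc.

The essential numerical range of $A\in\fR$ is
$$
W_e(A)=\{\,\omega(A)\ :\ \omega \text{ a state of } \fR,\ \omega(\cK)=\{0\}\,\}.
$$
This is the set used in \cite[Section 5]{BL}, namely $\bigcap\overline{W}(A+K)$, with $K$ running over the trace ideal. One inclusion is clear. The other follows, after rotations, from the fact that $(\mathrm{Re}\,A-cI)_+$ has finite support if $\mathrm{Re}\,z<c$ on $W_e(A)$.

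Bourin's pinching theorem \cite{B} says that if $A\in\LH$ and $W_e(A)\supset\cD$, then each infinite sequence with $\sup_j\|X_j\|<1$ is an operator diagonal of $A$. M\"uller and Tomilov \cite[Theorem 1.3]{MT} weakened the assumption to $\|X_j\|<1$ and $\sum_j(1-\|X_j\|)=\infty$; see \cite{MT2} for a recent account. Bourin and Lee \cite[Conjecture 5.5]{BL} conjectured that Bourin's theorem holds in factors of type $\mathrm{II}_\infty$ and $\mathrm{III}$, and the conjecture is restated in \cite{B2}. Dragan and Kaftal \cite{DK} obtained a form of it for positive operators. We prove the conjecture, and we show that the series need not diverge.

\begin{theorem}\label{T1}
Let $A\in\fR$ with $W_e(A)\supset\cD$, and let $\{X_j\}$ be a finite or infinite sequence in $\fR$ such that $\|X_j\|<1$ and
$$
\sum_j(1-\|X_j\|)>5+12\|A\|.
$$
Then there are isometries $V_j\in\fR$ with $\sum_jV_jV_j^*=I$ and $V_j^*AV_j=X_j$ for all $j$.
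\end{theorem}

In particular, any $N$ operators of norm at most $r<1$ form the diagonal of an $N$-by-$N$ operator matrix for $A$, as soon as $N>(5+12\|A\|)/(1-r)$. The linear growth in $\|A\|$ is unavoidable (Remark \ref{order}). The closest earlier result on finitely many blocks that we know concerns $\mathrm{II}_1$ factors, where Wen, Fang and Yao \cite{WFY} obtain blocks that are all equal to the trace of $A$.

Next we allow blocks of any size and look for the right condition on them. Let $\{P_j\}$ be a finite or infinite sequence of nonzero projections, not necessarily orthogonal, and let $X_j\in P_j\fR P_j$. We call $\{X_j\}$ a {\it pinching} of $A$ if there are $V_j\in\fR$ such that
\begin{equation}\label{pinch}
V_j^*V_j=P_j,\qquad \sum_jV_jV_j^*=I,\qquad V_j^*AV_j=X_j .
\end{equation}
If $\sum_jP_j=I$, this means that $P_jU^*AUP_j=X_j$ for the unitary $U=\sum_jV_j$.

For $M\ge0$, put $\nu(M)=\|M\|$ in types $\mathrm{I}$ and $\mathrm{III}$, and
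$$
\nu(M)=\sup\{\,\tau(FMF)\ :\ F\text{ a projection},\ \tau(F)=1\,\}
$$
in type $\mathrm{II}_\infty$. This formula is also valid in type $\mathrm{I}$, and we always have $\|M\|_e\le\nu(M)\le\|M\|$. The {\it mass} of a sequence of positive operators is
$$
\mu\{M_j\}=
\begin{cases}
\infty&\text{if }\sum_j\nu(M_j)=\infty,\\
\sum_j\|M_j\|_e&\text{otherwise.}
\end{cases}
$$
It is monotone and homogeneous. Finally, for $X\in P\fR P$ with $\|X\|<1$, we use the parallel sum
$$
\Delta(X)=\left((P-X^*X)^{-1}+(P-XX^*)^{-1}\right)^{-1},
$$
the inverses being taken in $P\fR P$.

\begin{theorem}\label{T2}
Let $X_j\in P_j\fR P_j$ with $\|X_j\|<1$.
\begin{itemize}
\item[(a)] If $W_e(A)\supset\cD$ and $\mu\{\Delta(X_j)\}>10+24\|A\|$, then $\{X_j\}$ is a pinching of $A$.
\item[(b)] There is a normal contraction $B\in\fR$, independent of $\{X_j\}$, with $W_e(B)\supset\cD$, such that $\{X_j\}$ is not a pinching of $B$ if $\mu\{\Delta(X_j)\}<1/2$.
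\end{itemize}
\end{theorem}

The gap between the two constants disappears when the first blocks are disregarded, and also when the blocks are finite.

\begin{cor}\label{iff}
For an infinite sequence $X_j\in P_j\fR P_j$ with $\|X_j\|<1$, the following are equivalent:
\begin{itemize}
\item[(i)] $\sum_j\nu(\Delta(X_j))=\infty$.
\item[(ii)] For every $m$, $\{X_j\}_{j\ge m}$ is a pinching of every $A$ with $W_e(A)\supset\cD$.
\end{itemize}
If all the $P_j$ are finite, it is enough to take $m=1$ in (ii).
\end{cor}

\begin{proof}
Under (i), each tail has infinite mass. If (i) fails, some tail has mass less than $1/2$, and the whole sequence has mass $0$ when the $P_j$ are finite. Apply Theorem \ref{T2}.
\end{proof}

Since $\Delta(X)\ge\frac12(1-\|X\|)P$, Corollary \ref{iff} contains the theorem of M\"uller and Tomilov. To see the difference, take $r_j=1-2^{-j}$ and the two sequences of blocks
$$
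\begin{pmatrix}0&0\\0&r_j\end{pmatrix},\qquad \begin{pmatrix}0&r_j\\0&0\end{pmatrix}.
$$
They have the same singular values, and neither satisfies their condition. The values of $\|\Delta\|$ are $1/2$ and $(1-r_j^2)/(2-r_j^2)$, respectively. Hence the first sequence is a pinching of every $A\in\LH$ with $W_e(A)\supset\cD$, and the second is not.

Section 2 constructs compressions equal to scalar matrices. In Section 3 we prove a pinching theorem for tuples, from which Theorems \ref{T1} and \ref{T2} follow. Sections 4 and 5 contain applications to masas and to unitary orbits, and Section 6 lists two questions.

\section{Matrix compressions}

\subsection{An orthogonalization lemma}

The first lemma is known in stronger forms \cite{K}. We include its short proof.

\begin{lemma}\label{split}
An infinite projection $P$ in a masa $\fX$ of $\fR$ is the sum of an infinite sequence of infinite projections of $\fX$.
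\end{lemma}

\begin{proof}
It suffices to split $P$ in two: we then iterate, and add any remainder to the first term. Let $F$ be the sum of a maximal orthogonal family of nonzero finite projections of $\fX$ below $P$. If $F$ is infinite, divide the family into two parts of infinite total trace, and add $P-F$ to one of them. If $F$ is finite, then $P-F$ is infinite, and so is each of its nonzero subprojections in $\fX$. Moreover $P-F$ is not minimal in $\fX$, because a minimal projection of a masa is minimal in $\fR$. So $P-F$ splits in two, and we add $F$ to one part.
\end{proof}

A {\it row} is a $1$-by-$n$ matrix $S=(S^{1},\dots,S^{n})$ over $\fR$. For $W\in\fR$ we write $SW=(S^{1}W,\dots,S^{n}W)$. For $T\in\fR$, the product $S^*TS$ lies in $\bM_n(\fR)$.

\begin{lemma}\label{orth}
Let $\mathcal F=\mathcal F^*$ be a finite subset of $\fR$, and let $S_1,S_2,\dots$ be rows. There are isometries $W_k\in\fR$ such that $(S_jW_j)^*T(S_kW_k)=0$ for all $T\in\mathcal F$ and $j\ne k$.
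\end{lemma}

\begin{proof}
(1) Let $Q$ be an infinite projection, $\mathcal G\subset\fR$ a finite set, $\psi$ a positive functional and $\eps>0$. We claim that there are an infinite projection $Q'\le Q$ and an isometry $W$ with
$$
Q'\mathcal GW=\{0\},\qquad \psi(Q-Q')<\eps .
$$
By iteration we may assume that $\mathcal G=\{T\}$. Let $QT=U|QT|$ be the polar decomposition and $P=U^*U$. If $P$ is finite, take $Q'=Q$ and $WW^*=I-P$. Otherwise, Lemma \ref{split} gives $P=\sum_kP_k$, with infinite projections $P_k$ commuting with $|QT|$. The projections $UP_kU^*$ are infinite, mutually orthogonal and below $Q$, so one of them satisfies $\psi(UP_kU^*)<\eps$. Take $Q'=Q-UP_kU^*$ and $WW^*=P_k$. As $QTP_k=UP_k|QT|$, we have $Q'TW=0$.

(2) Let $\mathcal G_1,\mathcal G_2,\dots$ be finite sets. We claim that there are isometries $W,W_1,W_2,\dots$ with $W^*\mathcal G_kW_k=\{0\}$ for all $k$. Put $Q_0=I$. Given an infinite projection $Q_{k-1}$, choose a normal state $\psi_k$ with $\psi_k(Q_{k-1})=1$ such that, for projections $G$,
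$$
\psi_k(G)\ge1/2\ \Longrightarrow\ \tau(G)\ge k .
$$
In type $\mathrm{III}$ this implication is automatic. In the other cases, take $\psi_k=\tau(F\,\cdot\,)/(2k)$, where $F\le Q_{k-1}$ is a projection of trace $2k$. By (1), there are an infinite projection $Q_k\le Q_{k-1}$ and an isometry $W_k$ with
$$
Q_k\mathcal G_kW_k=\{0\},\qquad(\psi_1+\dots+\psi_k)(Q_{k-1}-Q_k)<2^{-k-1}.
$$
Then $Q=\inf_k Q_k$ satisfies $\psi_k(Q)\ge1/2$ for all $k$. So $Q$ is infinite, and we take $WW^*=Q$.

(3) Successively for $j=1,2,\dots$, apply (2) to the sets $\mathcal G_k$, $k>j$, formed by the entries of the matrices $S_j^*TS_k$, $T\in\mathcal F$. Replace $S_j$ by $S_jW$, and $S_k$ by $S_kW_k$ for $k>j$. Each row is modified finitely many times, and later modifications preserve the relations already obtained. Taking adjoints gives the relations for $k<j$.
\end{proof}

\subsection{The essential matricial range}

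Let $A=(A_1,\dots,A_d)$ be a tuple of selfadjoint elements of $\fR$, and put $A_0=I$. A single operator is identified with the pair of its real and imaginary parts. Products such as $S^*AS$ are taken coordinatewise, and the norm of a tuple is the largest norm of its coordinates. Scalar matrices are regarded as elements of $\bM_n(\fR)$. Following the classical definition for $\LH$ (see \cite{BS,LPP}), we set
$$
W_e^n(A)=\{\,\phi(A)\ :\ \phi:\fR\to\bM_n\text{ unital, completely positive},\ \phi(\cK)=\{0\}\,\}.
$$
This is a compact convex subset of the real space of selfadjoint $d$-tuples of matrices, and interiors refer to that space. We write $W_e(A)=W_e^1(A)\subset\bR^d$. The next lemma is a version of Glimm's lemma.

\begin{lemma}\label{approx}
If $Y\in W_e^n(A)$ and $\eps>0$, there is a row $S$ with $S^*S=I_n$ and $\|S^*AS-Y\|<\eps$.
\end{lemma}

\begin{proof}
(1) Assume $n=1$. Let $L$ be the set of $\lambda\in\bR^d$ which are norm limits of tuples $V^*AV$, with isometries $V$. It is closed. It is also convex. Indeed, multiplying two isometries $V_1,V_2$ on the right by isometries does not increase the errors, so by Lemma \ref{orth} we may assume that $V_1^*A_lV_2=0$ for $0\le l\le d$. We then use $\sqrt t\,V_1+\sqrt{1-t}\,V_2$.

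Fix $u\in\bR^d$ and let $m$ be the maximum of $u\cdot\lambda$ on $W_e(A)$. It belongs to the spectrum of $u\cdot A$ modulo $\cK$. Hence the spectral projection of $u\cdot A$ for $(m-\eps,m+\eps)$ is infinite, and is the range of an isometry $V_0$. For $l=1,\dots,d$ in turn, $V_{l-1}^*A_lV_{l-1}$ has an infinite spectral projection $WW^*$ for some interval of length $\eps$, with $W$ an isometry; put $V_l=V_{l-1}W$. Then $V_d^*AV_d$ is within $\eps$ of a point of $\bR^d$, and $\|V_d^*(u\cdot A)V_d-mI\|\le\eps$. Letting $\eps\to0$, we find $\lambda\in L$ with $u\cdot\lambda=m$. By separation, $W_e(A)\subset L$.

(2) Let $Y=\phi(A)$. The formula $\omega([T_{pq}])=\frac1n\sum_{p,q}\phi(T_{pq})_{pq}$ defines a state of the factor $\bM_n(\fR)$ which vanishes on $\bM_n(\cK)$. Apply (1) in this factor to the real and imaginary parts of all the $e_{pq}\otimes A_l$, $0\le l\le d$, where the $e_{pq}$ are the matrix units. The first column $(C_p)$ of the resulting isometry makes each $C_p^*A_lC_q$ as close as we wish to $\frac1n\phi(A_l)_{pq}I$. So the row $R=\sqrt n\,(C_1,\dots,C_n)$ has $R^*R$ close to $I_n$ and $R^*AR$ close to $Y$. Take $S=R(R^*R)^{-1/2}$.
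\end{proof}

From now on, $W_e(A)$ is assumed to have a nonempty interior $\Omega$. After a translation, $0\in\Omega$. With $e_1,\dots,e_d$ the canonical basis of $\bR^d$, we fix $\kappa>0$ such that
\begin{equation}\label{kappa}
\pm\kappa e_l\in\Omega\quad(1\le l\le d),\qquad\text{and we put}\qquad a=\max_{1\le l\le d}\|A_l\| .
\end{equation}
Then $0$ is interior to every $W_e^n(A)$. Indeed, if the states $\omega_l^\pm$ vanish on $\cK$ and $\omega_l^\pm(A)=\pm\kappa e_l$, and if $H$ is a selfadjoint tuple in $\bM_n$ with $\|H\|\le 1$, the map $\frac1{2d}\sum_{l,\pm}\omega_l^\pm(\cdot)(I_n\pm H_l)$ sends $A$ to $\kappa H/d$.

A {\it model} of a matrix tuple $Y$ is a row $S$ with $S^*S=I_n$ and $S^*AS=Y$. If $W$ is an isometry, $SW$ is again a model of $Y$. For $\LH$ and $n=1$, the following result is \cite[Proposition 4.1]{MT}.

\begin{prop}\label{model}
Every interior point $Y$ of $W_e^n(A)$ has a model.
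\end{prop}

\begin{proof}
Write $Y=rY'$ with $0<r<1$ and $Y'\in W_e^n(A)$, and let $\eta>0$. Lemmas \ref{approx} and \ref{orth} give isometric rows $S_0$ and $S_l^\pm$ $(1\le l\le d)$ of length $n$, such that $S^*A_mS'=0$ for any two of them and $0\le m\le d$, and
$$
S_0^*AS_0=Y'+Z_0,\qquad (S_l^\pm)^*AS_l^\pm=\pm\kappa e_lI_n+Z_l^\pm,
$$
with errors of norm at most $\eta$. For a selfadjoint $d$-tuple $H$ in $\bM_n(\fR)$ with $\|H\|\le1/2$, put
$$
S=\sqrt r\,S_0+\sqrt{\frac{1-r}{2d}}\ \sum_{l,\pm}S_l^\pm(I_n\pm H_l)^{1/2}.
$$
Then $S^*S=I_n$ and $S^*AS=Y+\frac{(1-r)\kappa}{d}H+\Gamma(H)$, where
$$
\Gamma(H)=rZ_0+\frac{1-r}{2d}\sum_{l,\pm}(I_n\pm H_l)^{1/2}Z_l^\pm(I_n\pm H_l)^{1/2}.
$$
By the binomial series, the square roots are Lipschitz functions of $H$ on the ball $\|H\|\le1/2$. So the norm and the Lipschitz constant of $\Gamma$ on this ball are $O(\eta)$. For small $\eta$, the map $H\mapsto-\frac d{(1-r)\kappa}\Gamma(H)$ is a strict contraction of the ball into itself. Its fixed point yields a model.
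\end{proof}

\section{Pinchings of tuples}

\subsection{Margins}

We keep the assumptions \eqref{kappa}. Pinchings of a tuple are defined by \eqref{pinch}.

\begin{definition}
Let $X$ be a selfadjoint $d$-tuple in $P\fR P$. An operator $M\ge0$ is a {\it margin} of $X$ if
\begin{equation}\label{margin}
X=\sum_{k\ge1}C_k^*Y_kC_k,\qquad P-M=\sum_{k\ge1}C_k^*C_k
\end{equation}
for some interior points $Y_k$ of $W_e^{n_k}(A)$ and some $n_k$-by-$1$ matrices $C_k$ over $\fR$.
\end{definition}

Thus $X$ is an operator convex combination of interior points, in which the origin has weight $M$. Margins depend on $A$ only through the sets $W_e^n(A)$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] If the tuples $X_j$ in $P_j\fR P_j$ have margins $M_j$ with
$$
\mu\{M_j\}>5+6da/\kappa,
$$
then $\{X_j\}$ is a pinching of $A$.
\item[(b)] There is a tuple $B$ in $\fR$, with $W_e^n(B)=W_e^n(A)$ for all $n$, such that the blocks of any pinching of $B$ have margins $M_j$ with $\mu\{M_j\}\ge1$.
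\end{itemize}
\end{theorem}

The mass enters through the following lemma, which is related to the decompositions of positive operators in \cite{DK}. The division of a divergent series into infinitely many divergent parts, each of which exhausts one piece of the space, is borrowed from \cite{MT}.

\begin{lemma}\label{mass}
\begin{itemize}
\item[(a)] If $0\le M_j\le I$ and $\mu\{M_j\}>1$, there are $K_j\in\fR$ with $\sum_jK_jK_j^*=I$ and $K_j^*K_j\le M_j$.
\item[(b)] If $\sum_jK_jK_j^*=I$, then $\mu\{K_j^*K_j\}\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $\sum_j\|M_j\|_e>1$. Choose $t_j\ge0$ with sum $1$ such that $t_j<\|M_j\|_e$ whenever $t_j>0$. For these $j$, take an isometry $W_j$ onto the spectral projection of $M_j$ for $(t_j,\infty)$, and put $K_j=\sqrt{t_j}\,W_j^*$. The other $K_j$ are $0$.

In the remaining case, $\fR$ is semifinite and $\sum_j\nu(M_j)=\infty$. Write $I$ as a sum of projections of trace one, and divide the series into infinitely many divergent parts. It then suffices to obtain $\sum_jK_jK_j^*=G$ for one projection $G$ of trace one. By Dixmier's theorem \cite[Section 8.3]{KR}, for $T$ in the finite factor $G\fR G$, the operator $\tau(T)G$ is in the norm closed convex hull of the unitary orbit of $T$. Hence, for $0\le Z\le G$ and $M\ge 0$,
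$$
\sup_W\tau(ZWMW^*)\ge\tau(Z)\,\nu(M),
$$
where $W$ runs over the partial isometries with final projection $G$. Put $Z_1=G$. Given $0\le Z_j\le G$, choose such a $W$ with $\tau(Z_jWM_jW^*)\ge\frac12\tau(Z_j)\nu(M_j)$, and set
$$
K_j=Z_j^{1/2}WM_j^{1/2},\qquad Z_{j+1}=Z_j-K_jK_j^*.
$$
Then $K_j^*K_j\le M_j$, $Z_{j+1}\ge0$, and $\tau(Z_{j+1})\le(1-\frac12\nu(M_j))\tau(Z_j)$. So $Z_j$ decreases to $0$, and $\sum_jK_jK_j^*=G$.

(b) In type $\mathrm{III}$ this is the triangle inequality. Let $\fR$ be semifinite and suppose that the mass is less than $1$. For some $m$, the number $\eta=\sum_{j>m}\nu(K_j^*K_j)$ satisfies $\eta+\sum_{j\le m}\|K_j\|_e^2<1$. So $\sum_{j>m}K_jK_j^*$ has essential norm greater than $\eta$, and its spectral projection for $(\eta,\infty)$ dominates a projection $F$ of trace one. The support of $K_j^*FK_j$ has trace at most one. We get the contradiction
$$
\eta<\sum_{j>m}\tau(FK_jK_j^*F)=\sum_{j>m}\tau(K_j^*FK_j)\le\sum_{j>m}\nu(K_j^*K_j)=\eta .\qedhere
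$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For part (a), we divide the blocks into two groups and the space into two halves. Each group is built from models lying in its own half, and it also covers the unused part of the other half. This gives an exact decomposition of the identity, with slightly wrong blocks. A single unitary, found by a fixed point argument, then corrects all the blocks.

\begin{proof}[Proof of (a)]
(1) {\it Two groups.} Put $s=3a/\kappa$ and $\sigma=2+ds$, so that $\mu\{M_j\}>2\sigma+1$. We can partition the indices into two sets $J_1,J_2$, each of mass greater than $\sigma$. This is clear if $\sum_j\nu(M_j)=\infty$. Otherwise, let $J_1$ be the shortest initial segment on which $\sum\|M_j\|_e>\sigma$; this sum is at most $\sigma+1$. Lemma \ref{mass}, applied to $M_j/\sigma$, gives operators $K_j$ such that, with $N_j=K_j^*K_j$,
\begin{equation}\label{K}
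\sum_{j\in J_g}K_jK_j^*=I\quad(g=1,2),\qquad \sigma N_j\le M_j\le P_j .
\end{equation}
Below, $g$ denotes the group of $j$, and $h=3-g$ is the other group.

(2) {\it Two halves.} Let $Y_{jk}$, $C_{jk}$ be the data \eqref{margin} for $X_j$ and $M_j$. For each $j$, Proposition \ref{model} provides models $S_{jk}$ of $Y_{jk}$, a model $S_{j0}$ of $0\in\bR^d$, and models $S_{jl}^\pm$ of $\pm\kappa e_l$. By Lemma \ref{orth}, we may assume that any two different rows $S,S'$ in this countable family satisfy
\begin{equation}\label{two}
S^*A_lA_mS'=0\qquad(0\le l,m\le d).
\end{equation}
Let $R_j$ be the sum of the projections $SS^*$ over the rows with first index $j$. Let $E_1$ be the supremum of the range projections of the operators $A_lR_j$, for $j\in J_1$ and $0\le l\le d$, and let $E_2=I-E_1$. By \eqref{two}, for $0\le l\le d$,
\begin{equation}\label{sep}
R_iA_lR_j=0\quad(i\ne j),\qquad E_hA_lR_j=0 .
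\end{equation}
In particular $R_j\le E_g$. We shall use the isometries
$$
U_{jl}=(S_{jl}^++S_{jl}^-)/\sqrt2,\qquad U'_{jl}=(S_{jl}^+-S_{jl}^-)/\sqrt2 .
$$
They have orthogonal ranges, and
\begin{equation}\label{UU}
U_{jl}^*AU_{jl}=U_{jl}'^*AU'_{jl}=0,\qquad U_{jl}^*AU'_{jl}=\kappa e_lI .
\end{equation}

(3) {\it A decomposition of the identity.} Define
$$
Z_j=\sum_{k\ge1}S_{jk}C_{jk}+S_{j0}\,(M_j-\sigma N_j+N_j^2)^{1/2}+\sqrt s\,\sum_{l=1}^dU_{jl}K_j .
$$
The terms have mutually orthogonal ranges, so
$$
Z_j^*Z_j=(P_j-M_j)+(M_j-\sigma N_j+N_j^2)+dsN_j=(P_j-N_j)^2 .
$$
Since $N_j\le P_j/2$, the polar decomposition reads $Z_j=W_j(P_j-N_j)$, with $W_j^*W_j=P_j$ and $W_jW_j^*\le R_j$. By \eqref{K},
$$
L_g=\sum_{j\in J_g}W_jK_j^*
$$
is an isometry, and $L_g^*W_j=K_j$. Its range lies in that of $\sum_{j\in J_g}W_jW_j^*$, so
$$
G_g=\sum_{j\in J_g}W_jW_j^*-L_gL_g^*
$$
is a projection below $E_g$. The projection $E_h-G_h$ dominates $L_hL_h^*$, hence is infinite. Choose an isometry $T_g$ with $T_gT_g^*=E_h-G_h$. Then $G_g+T_gL_g^*$ is a partial isometry with initial projection $\sum_{j\in J_g}W_jW_j^*$ and final projection $G_g+E_h-G_h$. The two final projections, for $g=1,2$, add up to $I$. Therefore the operators
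$$
V_j=(G_g+T_gL_g^*)W_j=W_j+(T_g-L_g)K_j
$$
satisfy $V_j^*V_j=P_j$ and $\sum_jV_jV_j^*=I$. Isolating the term of index $j$ in $L_g$, we obtain
\begin{equation}\label{V}
V_j=Z_j+O_jK_j,\qquad O_j=T_g-\sum_{i\in J_g,\ i\ne j}W_iK_i^* .
\end{equation}
Here $O_j^*O_j=2I-K_jK_j^*$, so $\|O_j\|^2\le2$.

(4) {\it The correction.} Let $\mathcal B$ be the real Banach space of bounded families $\alpha=(\alpha_{jl})$ of selfadjoint elements of $\fR$, with the supremum norm. For $\alpha\in\mathcal B$, define the unitary
$$
u_\alpha=\exp\sum_{j,l}\left(U'_{jl}\alpha_{jl}U_{jl}^*-U_{jl}\alpha_{jl}U_{jl}'^*\right).
$$
The exponent is skew-adjoint, is linear in $\alpha$, and has norm $\|\alpha\|$. Hence $\|u_\alpha-u_\beta\|\le\|\alpha-\beta\|$. Moreover $u_\alpha$ commutes with $E_1$, $E_2$ and all the $R_j$, and
$$
u_\alpha S_{jk}=S_{jk}\quad(k\ge0),\qquad u_\alpha U_{jl}=U_{jl}\cos\alpha_{jl}+U'_{jl}\sin\alpha_{jl}.
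$$
From \eqref{margin}, \eqref{two} and \eqref{UU} we infer that, for $1\le l\le d$,
$$
(u_\alpha Z_j)^*A_l(u_\alpha Z_j)=(X_j)_l+s\kappa\,K_j^*\sin(2\alpha_{jl})K_j .
$$
The range of $u_\alpha Z_j$ lies in that of $R_j$, and the range of $u_\alpha O_j$ lies in that of $E_h+\sum_{i\in J_g,\,i\ne j}R_i$. So $(u_\alpha O_j)^*A_l(u_\alpha Z_j)=0$ by \eqref{sep}. As $s\kappa=3a$, \eqref{V} now gives
\begin{equation}\label{error}
(u_\alpha V_j)^*A_l(u_\alpha V_j)=(X_j)_l+3a\,K_j^*\bigl(\sin(2\alpha_{jl})+\Gamma_{jl}(\alpha)\bigr)K_j ,
\end{equation}
where
$$
\Gamma_{jl}(\alpha)=\frac1{3a}\,O_j^*u_\alpha^*A_lu_\alpha O_j .
$$
We have $\|\Gamma_{jl}(\alpha)\|\le2/3$ and $\|\Gamma_{jl}(\alpha)-\Gamma_{jl}(\beta)\|\le\frac43\|\alpha-\beta\|$. The Taylor coefficients of $\arcsin$ are nonnegative, so on operators of norm at most $2/3$ this function is Lipschitz with constant $\arcsin'(2/3)=3/\sqrt5$. Consequently
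$$
\alpha\mapsto\left(-\tfrac12\arcsin\Gamma_{jl}(\alpha)\right)_{j,l}
$$
maps $\mathcal B$ into itself with Lipschitz constant at most $2/\sqrt5<1$. At its fixed point the last term of \eqref{error} vanishes, and the operators $u_\alpha V_j$ satisfy \eqref{pinch}.
\end{proof}

\begin{proof}[Proof of (b)]
Choose interior points $Y_k\in W_e^{n_k}(A)$, with $n_1=1$ and $Y_1=0$, such that those of size $n$ are dense in $W_e^n(A)$ for each $n$. Choose isometric rows $S_k$ of length $n_k$ with $\sum_kS_kS_k^*=I$, and put $B=\sum_kS_kY_kS_k^*$.

Applying a state that vanishes on $\cK$ to the entries of $S_k^*TS_k$ shows that $Y_k\in W_e^{n_k}(B)$. Hence $W_e^n(A)\subset W_e^n(B)$. Conversely, write $Y_k=\phi_k(A)$ as in the definition of $W_e^{n_k}(A)$. The map $T\mapsto\sum_kS_k\phi_k(T)S_k^*$ is unital and completely positive, vanishes on $\cK$, and sends $A$ to $B$. Composing with it gives the reverse inclusion.

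Now let $X_j=V_j^*BV_j$ be a pinching of $B$, and put $C_{jk}=S_k^*V_j$. Then $X_j=\sum_{k\ge2}C_{jk}^*Y_kC_{jk}$, so $C_{j1}^*C_{j1}$ is a margin of $X_j$. Since $\sum_jC_{j1}C_{j1}^*=I$, Lemma \ref{mass}(b) completes the proof.
\end{proof}

\subsection{The disc}

Any nonempty open set $\Omega'\subset\bR^d$ is a countable union of simplices contained in it. Using barycentric coordinates on a Borel partition subordinate to these simplices, we get points $\lambda_k\in\Omega'$ and Borel functions $f_k\ge0$ such that
\begin{equation}\label{bary}
\sum_kf_k(z)=1,\qquad\sum_kf_k(z)\lambda_k=z\qquad(z\in\Omega').
\end{equation}
As in \cite{B}, we pass from normal operators to contractions by dilation.

\begin{lemma}\label{disc}
Let $W_e(A)\supset\cD$, and let $X,M\in P\fR P$, with $M\ge0$ and $P-M$ positive and invertible in $P\fR P$. If $X'=(P-M)^{-1/2}X(P-M)^{-1/2}$ satisfies $\|X'\|<1$, then $M$ is a margin of $X$.
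\end{lemma}

\begin{proof}
Let $\|X'\|<r<1$. By Halmos' dilation, $X'$ is the upper left entry of $rU$ for some unitary $U\in\bM_2(P\fR P)$. Use \eqref{bary} with $\Omega'=\cD$, and let $Q_k$ be the upper left entry of $f_k(rU)$. Then $Q_k\ge0$, $\sum_kQ_k=P$ and $\sum_k\lambda_kQ_k=X'$. Take $Y_k=\lambda_k$ and $C_k=Q_k^{1/2}(P-M)^{1/2}$.
\end{proof}

When $W_e(A)\supset\cD$, Theorem \ref{main} applies to the real and imaginary parts of $A$, with $d=2$, $a\le\|A\|$ and any $\kappa<1$. So margins of mass greater than $5+12\|A\|$ are sufficient.

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{disc}, $t(1-\|X_j\|)I$ is a margin of $X_j$ for each $0<t<1$. Take $t$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $X\in P\fR P$, $\|X\|<1$, and $\Delta=\Delta(X)$. Since $\Delta\le P-XX^*$ and $\Delta\le P-X^*X$, Schur complements show that the matrices
$$
\begin{pmatrix}P-\Delta&X\\X^*&P\end{pmatrix},\qquad\begin{pmatrix}P&X\\X^*&P-\Delta\end{pmatrix}
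$$
are positive. Taking their mean, we get for $0<t<1/2$
$$
\begin{pmatrix}P-t\Delta&X\\X^*&P-t\Delta\end{pmatrix}\ge\left(\tfrac12-t\right)\begin{pmatrix}\Delta&0\\0&\Delta\end{pmatrix}.
$$
The right side is invertible in $\bM_2(P\fR P)$. Hence $(P-t\Delta)^{-1/2}X(P-t\Delta)^{-1/2}$ has norm less than $1$, and $t\Delta$ is a margin of $X$ by Lemma \ref{disc}. Apply this to each $X_j$, with $t$ close to $1/2$.

(b) Let $B=\sum_k\lambda_kS_kS_k^*$, where $\{\lambda_k\}$ is dense in $\cD$, $\lambda_1=0$, and the $S_k$ are isometries with $\sum_kS_kS_k^*=I$. Then $W_e(B)\supset\cD$. Suppose that $X_j=V_j^*BV_j$ is a pinching, and put $K_j=S_1^*V_j$. From $S_1S_1^*\le I-B^*B$ and $X_j^*X_j\le V_j^*B^*BV_j$ we get
$$
K_j^*K_j\le P_j-X_j^*X_j,\qquad\text{and likewise}\qquad K_j^*K_j\le P_j-X_jX_j^* .
$$
Equivalently, $K_j(P_j-X_j^*X_j)^{-1}K_j^*\le I$ and $K_j(P_j-X_jX_j^*)^{-1}K_j^*\le I$. Adding these gives $K_j\Delta(X_j)^{-1}K_j^*\le2I$, that is, $K_j^*K_j\le2\Delta(X_j)$. As $\sum_jK_jK_j^*=I$, Lemma \ref{mass}(b) yields $\mu\{\Delta(X_j)\}\ge1/2$.
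\end{proof}

\begin{remark}\label{order}
Let $A=B\oplus tI$ in $\bM_2(\fR)\cong\fR$, with $B$ as above and $t\ge1$. Then $W_e(A)\supset\cD$, and $T=I+\mathrm{Re}\,A$ is positive with norm $1+\|A\|$. If $A$ has a pinching by $N$ zero blocks, then
$$
1+\|A\|=\Bigl\|\sum_jT^{1/2}V_jV_j^*T^{1/2}\Bigr\|\le\sum_j\|V_j^*TV_j\|=N .
$$
So the thresholds in Theorems \ref{T1} and \ref{T2}(a) have the right order.
\end{remark}

\subsection{Completely positive images}

In $\LH$, a block which occurs infinitely often in a pinching of $A$ has the form $\phi(A)$, with $\phi$ unital, completely positive and zero on $\cK$: take a weak cluster point of the maps $T\mapsto V_j^*TV_j$. Up to an arbitrarily small shrinking, all such blocks do occur.

\begin{cor}
Let $A$ be a tuple in $\LH$ satisfying \eqref{kappa}. Let $\phi_j:\LH\to P_j\LH P_j$ be unital completely positive maps vanishing on $\cK$, and let $0\le r_j<1$. If $\mu\{(1-r_j)P_j\}>5+6da/\kappa$, in particular if $\sum_j(1-r_j)=\infty$, then $\{r_j\phi_j(A)\}$ is a pinching of $A$.
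\end{cor}

\begin{proof}
Drop the index $j$ and put $Z=\phi(A)$. By Theorem \ref{main}, it suffices to show that $(1-r'')P$ is a margin of $rZ$ whenever $r<r''<1$. Fix $r'\in(r,r'')$.

The tuple $Z$ is block tridiagonal for some decomposition of $P\cH$ into finite dimensional spaces $\cH_m$. For each residue $q$ modulo $N$, delete the entries linking $\cH_m$ and $\cH_{m+1}$ for all $m\equiv q$. The mean $Z'$ of these $N$ block diagonal tuples satisfies $\|Z-Z'\|\le2a/N$. Their diagonal blocks are compressions of $Z$, and so belong to the sets $W_e^n(A)$. Using columns of rank one operators, we can thus write $Z'=\sum_kC_k^*Y_kC_k$, with $Y_k\in W_e^{n_k}(A)$ and $\sum_kC_k^*C_k=P$. For large $N$, the operators
$$
Q_l^\pm=\frac{r''-r'}{2d}\,P\pm\frac r{2\kappa}\,(Z_l-Z'_l)
$$
are positive, and
$$
rZ=\sum_kr'\,C_k^*\Bigl(\frac r{r'}Y_k\Bigr)C_k+\sum_{l,\pm}(\pm\kappa e_l)\,Q_l^\pm .
$$
All the points used here are interior, and the weights add up to $r''P$.
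\end{proof}

\section{Expectations onto a masa}

Kennedy and Skoufranis \cite{KS} studied the norm closure of the image of a unitary orbit under a conditional expectation onto a masa. In $\LH$, Bourin and Lee \cite[Corollary 3.3]{BL} reached exactly each $X$ whose numerical range stays at a positive distance from the boundary of $W_e(A)$, and they asked for a version in factors \cite[Question 5.2]{BL}. For atomic masas of $\LH$, M\"uller and Tomilov \cite[Theorem 1.1]{MT} need only a Blaschke-type condition. We obtain such a condition for all masas of $\fR$.

Let $A$ be a tuple such that $\Omega=\mathrm{int}\,W_e(A)$ is nonempty, and let $\delta(z)=\mathrm{dist}(z,\bR^d\setminus\Omega)$. A commuting selfadjoint tuple $X$ in $P\fR P$ is {\it carried by} $\Omega$ if its joint spectral projection for $\Omega$ is $P$.

\begin{cor}\label{normal}
There is a constant $c$, depending only on $A$, such that any sequence of commuting tuples $X_j$ carried by $\Omega$, with $\mu\{\delta(X_j)\}>c$, is a pinching of $A$.
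\end{cor}

\begin{proof}
Assume $0\in\Omega$, and put $\rho=\sup_{z\in\Omega}|z|$ and $t(z)=\delta(z)/(3\rho)\le1/3$. For $z\in\Omega$, the point $z'=z/(1-t(z))$ is within $\delta(z)/2$ of $z$, so it lies in $\Omega$. By \eqref{bary}, $z=\sum_k(1-t(z))f_k(z')\lambda_k$ with $\lambda_k\in\Omega$. The functional calculus shows that $t(X_j)$ is a margin of $X_j$, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{masa}
Let $\fX$ be a masa of $\fR$, and let $X$ be a tuple in $\fX$ carried by $\Omega$, with $\tau(\delta(X))=\infty$. There is a unitary $U\in\fR$ such that $\bE(U^*AU)=X$ for every conditional expectation $\bE:\fR\to\fX$.
\end{cor}

\begin{proof}
We first find projections $P_j\in\fX$ with sum $I$ such that $\sum_j\nu(\delta(X)P_j)=\infty$. Suppose that the spectral projection of $\delta(X)$ for some interval $[\eps,\infty)$, $\eps>0$, is infinite. Split it by Lemma \ref{split} and add its complement to the first piece; then $\nu(\delta(X)P_j)\ge\eps$ for all $j$. In the opposite case, as $\delta(X)$ is injective, $I$ is a sum of finite projections of $\fX$. A masa of a finite factor is diffuse or is a full diagonal matrix algebra, so we can refine these into projections $P_j\in\fX$ of trace at most one. Then $\sum_j\nu(\delta(X)P_j)=\tau(\delta(X))=\infty$.

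Corollary \ref{normal} gives a unitary $U$ with $P_jU^*AUP_j=XP_j$. Therefore $P_j\bE(U^*AU)=\bE(P_jU^*AUP_j)=XP_j$ for all $j$.
\end{proof}

The trace condition is automatic in type $\mathrm{III}$. For a class of commuting tuples, the hypotheses on $X$ are also necessary, and we get an exact Schur--Horn theorem.

\begin{cor}
Suppose that $A$ is itself a commuting tuple carried by $\Omega$, with $\tau(\delta(A))=\infty$. Let $\bE$ be a normal conditional expectation onto a masa $\fX$, preserving $\tau$ if $\fR$ is semifinite. A selfadjoint tuple $X$ in $\fX$ equals $\bE(U^*AU)$ for some unitary $U$ if and only if $X$ is carried by $\Omega$ and $\tau(\delta(X))=\infty$.
\end{cor}

\begin{proof}
By Corollary \ref{masa}, only necessity remains. Choose the simplices in \eqref{bary}, for $\Omega'=\Omega$, so small that $\sum_kf_k\,\delta(\lambda_k)\ge\delta/2$. If $X=\bE(U^*AU)$, the positive elements $q_k=\bE(U^*f_k(A)U)$ of $\fX$ satisfy $\sum_kq_k=I$ and $\sum_k\lambda_kq_k=X$. Since $\fX$ is abelian and $\delta$ is concave on $\overline\Omega$,
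$$
\delta(X)\ge\sum_k\delta(\lambda_k)\,q_k\ge\tfrac12\,\bE(U^*\delta(A)U).
$$
The middle term is injective, so $X$ is carried by $\Omega$. In the semifinite case, the last term has infinite trace.
\end{proof}

\section{Means in a unitary orbit}

Bourin and Lee \cite[Question 4.2]{BL} asked whether, for $W_e(A)\supset\cD$, a strict contraction can lie outside the norm closed convex hull of the unitary orbit of $A$. It cannot, and finite pinchings show that no closure is needed. The next corollary also extends their result on doubly stochastic maps \cite[Corollary 4.1]{BL} to factors. Indeed, a mean of inner automorphisms is unital, completely positive and trace preserving, and a positive trace preserving map sends $\cK$ into $\cK$.

\begin{cor}
For $A\in\fR$, the following are equivalent:
\begin{itemize}
\item[(i)] $W_e(A)\supset\cD$.
\item[(ii)] Each $X\in\fR$ with $\|X\|<1$ equals $\frac1m\sum_{k=1}^mU_k^*AU_k$ for some $m$ and some unitaries $U_k\in\fR$.
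\item[(iii)] Each $X\in\fR$ with $\|X\|<1$ equals $\Phi(A)$ for some unital positive linear map $\Phi:\fR\to\fR$ with $\Phi(\cK)\subset\cK$.
\end{itemize}
In (ii), $m$ can be chosen to depend only on $\|A\|$ and $\|X\|$.
\end{cor}

\begin{proof}
Assume (i) and put $r=(1+\|X\|)/2$. By a theorem of Kadison and Pedersen \cite{KP}, an element of a unital $C^*$-algebra of norm less than $1-2/n$ is a mean of $n$ unitaries. Applying it to $X/r$, we are reduced to the operators $rU$, with $U$ unitary.

Fix $N$ with $N(1-r^2)/2>10+24\|A\|$. Lemma \ref{split} gives infinite projections $P_1,\dots,P_N$ with sum $I$ which commute with $U$. As $\Delta(rUP_j)=\frac12(1-r^2)P_j$, Theorem \ref{T2} yields a unitary $V$ with $P_jV^*AVP_j=rUP_j$. With the unitary $W=\sum_je^{2\pi ij/N}P_j$, we get
$$
rU=\sum_{j=1}^NP_jV^*AVP_j=\frac1N\sum_{k=1}^N(VW^k)^*A(VW^k).
$$
This proves (ii), with $m=nN$, and (ii) clearly implies (iii). Finally, if $\Phi(A)=zI$ as in (iii) and $\omega$ is a state vanishing on $\cK$, then $\omega\circ\Phi$ is another such state, and so $z\in W_e(A)$.
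\end{proof}

\section{Two questions}

The numerical constants above have not been optimized. Theorem \ref{T1} and Remark \ref{order} determine the following number only up to a bounded factor.

\begin{question}
For $t\ge1$, what is the least $N$ such that every $A$ with $W_e(A)\supset\cD$ and $\|A\|\le t$ has a pinching by $N$ zero blocks?
\end{question}

Theorem \ref{main} also applies to some blocks of norm one, such as normal operators carried by $\cD$, whereas Theorem \ref{T2} is stated for strict contractions.

\begin{question}
Is there an intrinsic description of the contractions of the form $\sum_k\lambda_kQ_k$, with $\lambda_k\in\cD$, $Q_k\ge0$ and $\sum_kQ_k=I$?
\end{question}

\begin{thebibliography}{99}

\bibitem{B} J.-C. Bourin, Compressions and pinchings, J. Operator Theory 50 (2003), 211--220.

\bibitem{B2} J.-C. Bourin, A journey into matrix analysis, arXiv:2307.03064.

\bibitem{BL} J.-C. Bourin and E.-Y. Lee, Pinchings and positive linear maps, arXiv:1505.02341. (Numbering as in the version of May 2015.)

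\bibitem{BS} J. Bunce and N. Salinas, Completely positive maps on $C^*$-algebras and the left matricial spectra of an operator, Duke Math. J. 43 (1976), 747--774.

\bibitem{DK} C. Dragan and V. Kaftal, Sums of equivalent sequences of positive operators in von Neumann factors, arXiv:1504.03193.

\bibitem{K} R. V. Kadison, Diagonalizing matrices, Amer. J. Math. 106 (1984), 1451--1468.

\bibitem{KP} R. V. Kadison and G. K. Pedersen, Means and convex combinations of unitary operators, Math. Scand. 57 (1985), 249--266.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, {\it Fundamentals of the Theory of Operator Algebras, Vol. II}, Academic Press, 1986.

\bibitem{KS} M. Kennedy and P. Skoufranis, The Schur--Horn problem for normal operators, Proc. London Math. Soc. 111 (2015), 354--380.

\bibitem{LPP} C.-K. Li, V. I. Paulsen and Y.-T. Poon, Preservation of the joint essential matricial range, arXiv:1805.10600.

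\bibitem{MT} V. M\"uller and Yu. Tomilov, Diagonals of operators and Blaschke's enigma, Trans. Amer. Math. Soc. 372 (2019), 3565--3595; arXiv:1805.08188.

\bibitem{MT2} V. M\"uller and Yu. Tomilov, On regularity of compressions and diagonals of operator functions, arXiv:2512.15467.

\bibitem{WFY} S. Wen, J. Fang and Z. Yao, On Dixmier's averaging theorem for operators in type $\mathrm{II}_1$ factors, arXiv:2303.10602.

\end{thebibliography}

\end{document}
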